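\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\def\CH{{\mathcal H}}
\def\CK{{\mathcal K}}
\def\CD{{\mathcal D}}
\def\CN{{\mathcal N}}
\def\uA{{\underline A}}
\def\uB{{\underline B}}
\def\uC{{\underline C}}
\def\uE{{\underline E}}
\def\uT{{\underline T}}
\def\uV{{\underline V}}
\newcommand{\eins}{\mathbf{1}}

\begin{document}

\begin{center}
{\Large {\bf A Short Proof of the Classification of Liftings\\[1mm]
by Characteristic Functions}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.8cm}

{\bf Abstract:} {\em Dey and Gohm showed that two reduced liftings of a row
contraction are unitarily equivalent exactly when their characteristic
functions are equivalent. We prove this by splitting the embedding of one
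isometric dilation into another into two components. Neither a functional
model nor realization theory is needed. With little extra work the argument
also determines all characteristic functions and classifies the subisometric
liftings.}

\vspace{0.8cm}
\noindent {\bf keywords:} row contraction, reduced lifting, subisometric
lifting, characteristic function, multi-analytic operator, minimal isometric
dilation

\section*{Introduction}

Let $\uC=(C_1,\ldots,C_d)$ be a row contraction on a Hilbert space $\CH_C$,
so that $\sum_i C_iC_i^*\le\eins$. Here $1\le d\le\infty$. By a lifting of
$\uC$ we always mean a row contraction $\uE$ on a space
$\CH_E=\CH_C\oplus\CH_A$ whose entries have the form
\begin{align}\label{0.1}
E_i=\begin{pmatrix} C_i&0\\ B_i&A_i\end{pmatrix}.
\end{align}
Two liftings $\uE,\uE'$ are unitarily equivalent if some unitary
$u:\CH_E\to\CH_{E'}$ fixes $\CH_C$ pointwise and satisfies $uE_i=E_i'u$ for
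all $i$.

Building on G.\,Popescu's work \cite{Po89a,Po89b}, S.\,Dey and R.\,Gohm
\cite{DG11} attached a multi-analytic operator $M_{C,E}$, the characteristic
function, to each lifting in a class which they called reduced. Their main
result, Theorem 3.7 of \cite{DG11}, says that it is a complete invariant for
unitary equivalence. They gave a full proof for subisometric liftings
(Theorem 1.6 there). For the general case they constructed a functional model
from a Wold decomposition and left out the remaining details.

We know of two later proofs. S.\,Dey, R.\,Gohm and K.J.\,Haria \cite{DGH15}
analyze the wandering subspaces of the functional model and construct mutually
inverse maps between liftings and symbols. They also show that reduced means
minimal and that the symbols which occur are the injective ones; see further
\cite{DGH18}. N.\,Bala, S.\,Dey, K.J.\,Haria and M.N.\,Reshmi \cite{BDHR23}
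start from an explicit expansion of the symbol and show that it is the transfer
function of an observable coisometric colligation. This makes available the
uniqueness theorem for such realizations due to J.A.\,Ball, V.\,Bolotnikov and
Q.\,Fang \cite{BBF07}.

The proof below bypasses these constructions. The minimal isometric dilation of
$\uC$ is embedded into that of $\uE$ by an isometry with two components. One of
them is $M_{C,E}^*$. The other one, $X$, encodes the lifting. Hence
\[
X^*X+M_{C,E}M_{C,E}^*=\eins .
\]
Now an operator $S$ with dense range is determined by $S^*S$ up to a unitary on
the left. We apply this remark once to $X$ and once to the adjoint of the
symbol, and both directions of the theorem follow together.

The ingredients have a history. The remark just used is a special case of
R.G.\,Douglas's factorization lemma \cite{Do66}. Identities like the displayed
one are known for Popescu's characteristic function and Poisson kernel
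\cite{Po06}, and as kernel identities in de Branges--Rovnyak theory
\cite{BBF07}; for a recent model of row contractions in that spirit see
\cite{MS26}. The restriction of $X^*$ to $\CH_A$ is the Poisson type kernel in
formula (4.3) of \cite{DG11}. Our contribution is the observation that the
identity comes for free from the definition of $M_{C,E}$ and that, together
with the intertwining relation of the embedding, it proves the classification.

Section 1 recalls the definitions. Section 2 contains the proof of the main
theorem (Theorem \ref{main}). The last two sections are not needed for it. In
Section 3 we recover the description of all characteristic functions from
\cite{DGH15}, and in Section 4 the classification of subisometric liftings.
No result of the papers mentioned is assumed.

\section{Liftings and Dilations}

In this section we set up the objects which appear in the theorem.

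Greek indices run over all finite words in the letters $1,\ldots,d$, including
the empty word $0$. We put $T_\alpha=T_{\alpha_1}\cdots T_{\alpha_n}$ and
$T_0=\eins$. The full Fock space $\Gamma$ has the orthonormal basis
$(e_\alpha)$. On any space $\Gamma\otimes\CD$ we write $L_i$ for the isometry
$e_\alpha\otimes a\mapsto e_{i\alpha}\otimes a$, and we identify $\CD$ with
$e_0\otimes\CD$. Infinite sums of operators converge strongly.

A bounded operator $M:\Gamma\otimes\CD\to\Gamma\otimes\CD_1$ is {\em
multi-analytic} if $ML_i=L_iM$ for all $i$, and {\em inner} if in addition it is
isometric. Its {\em symbol} is $\Theta=M|_{\CD}$. Two multi-analytic operators
with the same target space are {\em equivalent} if their symbols satisfy
$\Theta=\Theta'v$ for a unitary $v:\CD\to\CD'$.

We view a row contraction $\uT$ on $\CH_T$ as an operator
$\bigoplus_i\CH_T\to\CH_T$. Its defect operators are
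$D_T=(\eins-\uT^*\uT)^{1/2}$ and $D_{*,T}=(\eins-\uT\,\uT^*)^{1/2}$, and
$\CD_T$, $\CD_{*,T}$ are the closures of their ranges. Let
$(D_T)_i:\CH_T\to\CD_T$ be the restriction of $D_T$ to the $i$-th summand. The
{\em minimal isometric dilation} $\uV^T$ of $\uT$ \cite{Po89a} acts on
$\hat\CH_T=\CH_T\oplus(\Gamma\otimes\CD_T)$ by
\begin{align}\label{mid}
V_i^T(h\oplus x)=T_ih\oplus\big(e_0\otimes(D_T)_ih+L_ix\big).
\end{align}
It is a lifting of $\uT$, and $(V_i^T)^*V_j^T=\delta_{ij}\eins$ because
$\uT^*\uT+D_T^2=\eins$. The vectors $V^T_\alpha h$ with $h\in\CH_T$ are total in
$\hat\CH_T$, because $V_\alpha^T(V_i^Th-T_ih)=e_\alpha\otimes(D_T)_ih$.

From now on $\uC$ is fixed and we abbreviate $V_i=V_i^C$. Let $\uE$ be a
lifting of $\uC$. Then $\uV^E$ is a lifting of $\uC$ too. For $h,k\in\CH_C$ the
inner product $\langle V^E_\alpha h,V^E_\beta k\rangle$ equals
$\langle C_\sigma h,k\rangle$ if $\alpha=\beta\sigma$, and it vanishes if
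neither word begins with the other. The same holds for $\uV$. So there is a
unique isometry
\[
J:\hat\CH_C\to\hat\CH_E,\qquad JV_\alpha h=V_\alpha^Eh\quad(h\in\CH_C).
\]
It fixes $\CH_C$ pointwise and satisfies
\begin{align}\label{J}
JV_i=V_i^EJ,\qquad JV_i^*=(V_i^E)^*J .
\end{align}
Both relations are checked on the vectors $V_\alpha h$; for the second one and
$\alpha=0$ use $V_i^*h=C_i^*h=(V_i^E)^*h$. As $\Gamma\otimes\CD_E$ is
orthogonal to $\CH_C=J\CH_C$, it is mapped by $J^*$ into $\Gamma\otimes\CD_C$.

\begin{defn}
The characteristic function of $\uE$ is the contraction
\[
M_{C,E}=J^*|_{\Gamma\otimes\CD_E}:\ \Gamma\otimes\CD_E\to\Gamma\otimes\CD_C .
\]
\end{defn}

It is multi-analytic, by the adjoint of the second relation in \eqref{J}. This
is the operator of Definition 3.6 in \cite{DG11}. There it is written as
$P_{\Gamma\otimes\CD_C}W|_{\Gamma\otimes\CD_E}$, where
$W:\hat\CH_E\to\hat\CH_C\oplus\CK$ is a unitary which fixes $\CH_C$ and carries
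$\uV^E$ to a direct sum $\uV\oplus\underline Y$. These properties force
$W^*|_{\hat\CH_C}=J$.

The definition of a reduced lifting involves the unique contraction
$\gamma:\CD_{*,A}\to\CD_C$ with
\begin{align}\label{gamma}
\uB^*=D_C\,\gamma\,D_{*,A}.
\end{align}
Its existence is standard, cf.\ Chapter IV of \cite{FF90}. Indeed,
contractivity of \eqref{0.1} means
$\|\uB x+\uA y\|^2\le\|D_Cx\|^2+\|y\|^2$. Hence $\uB=GD_C$ with
$G:\CD_C\to\CH_A$ and $GG^*+\uA\,\uA^*\le\eins$, and we can define
$\gamma D_{*,A}a=G^*a$.

\begin{defn}
The lifting $\uE$ is reduced if both of the following implications hold for all
$a\in\CH_A$:
\begin{itemize}
\item[(i)] if $\gamma D_{*,A}A_\alpha^*a=0$ for all $\alpha$, then
$D_{*,A}A_\alpha^*a=0$ for all $\alpha$;
\item[(ii)] if $D_{*,A}A_\alpha^*a=0$ for all $\alpha$, then $a=0$.
\end{itemize}
\end{defn}

In the language of \cite{DG11}, (i) says that $\gamma$ is resolving. Condition
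(ii) says that $\uA$ is completely non-coisometric, since
$\|a\|^2-\sum_{|\alpha|=n}\|A_\alpha^*a\|^2
=\sum_{|\alpha|<n}\|D_{*,A}A_\alpha^*a\|^2$.
We only use the following reformulation, which was noticed in \cite{DGH15}.

\begin{lem}\label{minimal}
$\uE$ is reduced if and only if the vectors $E_\alpha h$ with $h\in\CH_C$ are
total in $\CH_E$.
\end{lem}

\begin{proof}
Together, (i) and (ii) say that $a=0$ is the only vector in $\CH_A$ with
$\gamma D_{*,A}A_\alpha^*a=0$ for all $\alpha$. By \eqref{gamma} and the
injectivity of $D_C$ on $\CD_C$, these equations are equivalent to
$B_i^*A_\alpha^*a=0$ for all $i,\alpha$. On $\CH_A$ we have
$E_i^*a=B_i^*a\oplus A_i^*a$. So, by induction on the length of words, they are
also equivalent to $E_\alpha^*a\in\CH_A$ for all $\alpha$. Their solutions
therefore form the orthogonal complement in $\CH_E$ of all the spaces
$E_\alpha\CH_C$.
\end{proof}

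\section{Classification of Reduced Liftings}

Write $M=M_{C,E}$ and let $\Theta$ be its symbol. We regard both as operators
with values in $\hat\CH_C$, so that $ML_i=V_iM$. With $X=P_{\CH_E}J$, the
components of $J$ in $\CH_E\oplus(\Gamma\otimes\CD_E)$ are
\[
J\xi=X\xi\oplus M^*\xi\qquad(\xi\in\hat\CH_C).
\]
Since $J$ is an isometry,
\begin{align}\label{pyth}
X^*X+MM^*=\eins .
\end{align}
Project $JV_\alpha h=V_\alpha^Eh$ onto $\CH_E$, and $JV_i=V_i^EJ$ onto
$e_0\otimes\CD_E$. By \eqref{mid} this gives
\begin{align}\label{comp}
XV_\alpha h=E_\alpha h\quad(h\in\CH_C),\qquad\qquad \Theta^*V_i=(D_E)_iX .
\end{align}
By Lemma \ref{minimal} and the first formula, {\em $\uE$ is reduced if and only
if $X$ has dense range}. In that case the second formula shows that {\em
$\Theta^*$ has dense range too}, because the ranges of the $(D_E)_i$ are total
in $\CD_E$.

\begin{thm}\label{main}
Let $\uE$ and $\uE'$ be reduced liftings of a row contraction $\uC$, with
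associated operators $X,M,\Theta$ and $X',M',\Theta'$. The following are
equivalent:
\begin{itemize}
\item[(a)] The liftings $\uE$ and $\uE'$ are unitarily equivalent.
\item[(b)] $X'=uX$ for a unitary $u:\CH_E\to\CH_{E'}$.
\item[(c)] $MM^*=M'M'^*$.
\item[(d)] $\Theta\Theta^*=\Theta'\Theta'^*$.
\item[(e)] The characteristic functions $M$ and $M'$ are equivalent.
\end{itemize}
\end{thm}

The equivalence of (a) and (e) is Theorem 3.7 of \cite{DG11}.

\begin{proof}
If two operators $S,S'$ on the same Hilbert space have dense ranges in their
respective target spaces, then
\begin{align}\label{polar}
S^*S=S'^*S'\quad\Longleftrightarrow\quad S'=uS\ \text{ for a unitary } u,
\end{align}
as one sees by setting $u(S\xi)=S'\xi$.

$(a)\Leftrightarrow(b)$. By Lemma \ref{minimal} and \eqref{comp}, each says
that there is a unitary $u$ with $uE_\alpha h=E'_\alpha h$ for all $\alpha$ and
all $h\in\CH_C$.

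$(b)\Leftrightarrow(c)$. Apply \eqref{polar} to $X,X'$ and use \eqref{pyth}.

$(c)\Leftrightarrow(d)$. The projection $p$ of $\Gamma\otimes\CD_E$ onto
$e_0\otimes\CD_E$ satisfies $p=\eins-\sum_iL_iL_i^*$ and
$\eins=\sum_\alpha L_\alpha pL_\alpha^*$. Multiplying by $M$ on the left and by
$M^*$ on the right, we get
\begin{align}\label{stein}
\Theta\Theta^*=MM^*-\sum_iV_iMM^*V_i^*,\qquad
MM^*=\sum_\alpha V_\alpha\Theta\Theta^*V_\alpha^* .
\end{align}
The same formulas hold for $M'$ and $\Theta'$.

$(d)\Leftrightarrow(e)$. Apply \eqref{polar} to $\Theta^*,\Theta'^*$. For a
unitary $v$, the equation $\Theta'^*=v\Theta^*$ is the same as
$\Theta=\Theta'v$.
\end{proof}

\section{The Range of the Invariant}

Theorem \ref{main} suggests parametrizing reduced liftings by $N=MM^*$. For any
contractive multi-analytic $M$ with values in
$\Gamma\otimes\CD_C\subset\hat\CH_C$, formula \eqref{stein} shows that this
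operator on $\hat\CH_C$ satisfies
\begin{align}\label{N}
0\le N\le\eins,\qquad N|_{\CH_C}=0,\qquad \sum_iV_iNV_i^*\le N .
\end{align}
There are no further restrictions.

\begin{prop}\label{model}
If $N$ satisfies \eqref{N} and $Q=(\eins-N)^{1/2}$, then
\[
\CH_E=\overline{Q\hat\CH_C},\qquad E_iQ\xi=QV_i\xi\quad(\xi\in\hat\CH_C)
\]
defines a reduced lifting $\uE$ of $\uC$ with $M_{C,E}M_{C,E}^*=N$.
\end{prop}

\begin{proof}
Multiply the last inequality in \eqref{N} by $\uV^*$ on the left and by $\uV$
on the right. This gives $\bigoplus_iN\le\uV^*N\uV$. Hence for finitely many
$\xi_i\in\hat\CH_C$
\[
\Big\|Q\sum_iV_i\xi_i\Big\|^2\le\sum_i\|Q\xi_i\|^2 ,
\]
so $\uE$ is a well defined row contraction. The selfadjoint operator $Q$ fixes
$\CH_C$ pointwise. Thus $\CH_C\subset\CH_E$, and $P=P_{\CH_C}$ satisfies
$PQ=P$. It follows that $PE_iQ=PV_i=C_iP=C_iPQ$, so $\uE$ is a lifting. Finally
$E_\alpha h=QV_\alpha h$ for $h\in\CH_C$, so $X=Q$ by \eqref{comp}. Therefore
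$X$ has dense range, and $M_{C,E}M_{C,E}^*=N$ by \eqref{pyth}.
\end{proof}

Starting from a reduced lifting and taking $N=M_{C,E}M_{C,E}^*$, we obtain by
Theorem \ref{main} a unitarily equivalent copy of it. This is a functional
model of de Branges--Rovnyak type, built from $\uC$ and $M_{C,E}$ alone.

\begin{thm}\label{range}
The maps $\uE\mapsto M_{C,E}$ and $M\mapsto MM^*$ induce bijections between
\begin{itemize}
\item[(a)] reduced liftings of $\uC$, up to unitary equivalence,
\item[(b)] contractive multi-analytic operators
$M:\Gamma\otimes\CD\to\Gamma\otimes\CD_C$ with injective symbol ($\CD$
arbitrary), up to equivalence,
\item[(c)] operators $N$ on $\hat\CH_C$ which satisfy \eqref{N}.
\end{itemize}
\end{thm}

The correspondence between (a) and (b) is the main result of \cite{DGH15}.
Factorizations $N=MM^*$ under conditions like \eqref{N} are known from
Popescu's work, compare \cite{Po01}.

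\begin{proof}
A symbol $\Theta$ is injective exactly when $\Theta^*$ has dense range. So by
Section 2 the first map is well defined and injective. The second map is well
defined and injective as well, because the last two steps in the proof of
Theorem \ref{main} use only that $M,M'$ are multi-analytic with injective
symbols. The composition is surjective by Proposition \ref{model}. Hence both
maps are bijective.
\end{proof}

\section{Subisometric Liftings}

A lifting $\uE$ is {\em subisometric} \cite{DF84,DG11} if there is a unitary
$W:\hat\CH_E\to\hat\CH_C$ which fixes $\CH_C$ pointwise and satisfies
$WV_i^E=V_iW$ for all $i$. Necessarily $W^*=J$, so the condition says that $J$
is onto.

\begin{lem}\label{sub}
For a lifting $\uE$ with $M=M_{C,E}$ the following are equivalent:
\begin{itemize}
\item[(a)] $\uE$ is subisometric.
\item[(b)] $\uE$ is reduced and $M$ is inner.
\item[(c)] $\uE$ is reduced and $MM^*$ is a projection.
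\end{itemize}
\end{lem}

\begin{proof}
If $J$ is unitary, then $X=P_{\CH_E}J$ is onto and $M$ is a restriction of the
isometry $J^*$. So (a) implies (b), and clearly (b) implies (c). Assume (c). By
\eqref{pyth}, $X$ is a partial isometry. Its range is dense, so
$X^*=J^*|_{\CH_E}$ is isometric. This means that the range of $J$ contains
$\CH_E$. That range is closed and invariant for the $V_i^E$, so it is all of
$\hat\CH_E$.
\end{proof}

We arrive at Theorem 1.6 of \cite{DG11}. It includes Popescu's Beurling type
theorem \cite{Po89b} for $\Gamma\otimes\CD_C$, which we have not used.

\begin{thm}
The maps $\uE\mapsto M_{C,E}$ and $M\mapsto\operatorname{range}M$ induce
bijections between
\begin{itemize}
\item[(a)] subisometric liftings of $\uC$, up to unitary equivalence,
\item[(b)] inner operators $M:\Gamma\otimes\CD\to\Gamma\otimes\CD_C$, up to
equivalence,
\item[(c)] closed subspaces $\CN\subset\Gamma\otimes\CD_C$ invariant for all
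$L_i$.
\end{itemize}
The subspace which belongs to $\uE$ is $(\Gamma\otimes\CD_C)\ominus W\CH_A$.
\end{thm}

\begin{proof}
Inner operators have injective symbols. By Lemma \ref{sub}, the bijections of
Theorem \ref{range} match subisometric liftings with inner operators $M$ and
with the projections $N$ satisfying \eqref{N}, where $N=MM^*$ projects onto the
range of $M$. If $N$ is the projection onto $\CN\subset\Gamma\otimes\CD_C$,
then $\sum_iV_iNV_i^*$ is the projection onto $\bigoplus_iL_i\CN$. So \eqref{N}
holds exactly when $\CN$ is invariant. The last assertion follows because $W$
maps $\CH_A\oplus(\Gamma\otimes\CD_E)$ unitarily onto $\Gamma\otimes\CD_C$ and
agrees with $M_{C,E}$ on the second summand.
\end{proof}

\end{document}
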